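\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mm}{\mathcal M}

\title{On integrable planar outer billiards\\ around algebraic and analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that an algebraic oval whose outer billiard is integrable near the boundary is an ellipse. A continuous foliation by invariant curves suffices. More generally, every smooth oval with an integrable outer billiard is analytic, and unless it is an ellipse, its analytic continuation has no points at infinity, inflection points or singular branches.
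\end{abstract}

\tableofcontents

\section{Introduction, main results and plan of the paper}

\subsection{Introduction and main results}

By an \emph{oval} we mean a $C^\infty$ closed convex curve $C\subset\rr^2$ of positive curvature, oriented counterclockwise. A point $A$ outside $C$ lies on exactly one oriented tangent line whose tangency point $P$ is ahead of $A$. The \emph{outer billiard map} $T$ sends $A$ to $2P-A$. It preserves area.

If $C$ is an ellipse, then the concentric homothetic ellipses are invariant. S.~Tabachnikov \cite{tab} conjectured that no other outer billiard has a smooth first integral near $C$ without critical points on $C$. A.~Glutsyuk and E.~Shustin \cite{gs} proved this for polynomial integrals, and Glutsyuk \cite{gl} for rational ones. These hypotheses force $C$ and all the invariant curves to be algebraic. Here we assume nothing about the form of the integral.

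\begin{definition}
The outer billiard is \emph{integrable} if an exterior neighborhood of $C$ has a continuous foliation by invariant closed curves going around $C$. It is \emph{weakly integrable} if, for every sufficiently small rational $p/q>0$, some invariant simple closed curve going around $C$ consists of periodic points with rotation number $p/q$.
\end{definition}

A first integral as in the conjecture gives integrability, and integrability implies weak integrability (Lemma \ref{closing}). Our first result settles the conjecture for all algebraic ovals.

\begin{theorem}\label{alg}
Let an oval $C$ lie in an algebraic curve, and let its outer billiard be weakly integrable. Then $C$ is an ellipse.
\end{theorem}

\begin{remark}
Theorem \ref{alg} covers algebraic first integrals, multivalued ones included, as soon as one branch is regular and has no critical points on $C$. It contains the theorem of \cite{gs} on closed convex curves. Indeed, the Tabachnikov--Bialy--Mironov argument in \cite[Section 2]{gs} shows that a polynomially integrable closed strictly convex curve is an oval, and that a root of the normalized integral has no critical points on it. The results of \cite{gs,gl} on non-closed curves are not covered.
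\end{remark}

We also prove a more general theorem, in which $C$ need not be algebraic.

\begin{definition}
An \emph{analytic continuation} of an analytic oval $C$ is a holomorphic map $\phi:S\to\cp^2$ of a connected Riemann surface that maps some open subset of $S$ onto a complex neighborhood of an arc of $C$ in its complexification.
\end{definition}

\begin{theorem}\label{cont}
Let the outer billiard around an oval $C$ be weakly integrable. Then $C$ is analytic. If some analytic continuation of $C$ has a point at infinity, an inflection point or a singular local branch, then $C$ is an ellipse.
\end{theorem}

\begin{corollary}\label{supp}
Let the support function of an oval, as a function of the normal angle, extend meromorphically to $\cc$. If the outer billiard is weakly integrable, then the oval is a circle.
\end{corollary}

These statements follow from the next theorem. Let $[\cdot,\cdot]$ denote the determinant. The \emph{affine parametrization} $\gamma(u)$ of $C$ is defined by $[\gamma',\gamma'']=1$.

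\begin{theorem}\label{strip}
Let the outer billiard around an oval $C$ be weakly integrable.

1) The curve $C$ is analytic, and $T$ has an analytic first integral near $C$ without critical points.

2) The affine parametrization extends holomorphically to a strip $|\im u|<H$ with $0<H\le\infty$. If $H<\infty$, it does not extend holomorphically across any boundary point of this strip.
\end{theorem}

\begin{remark}
By Statement 1), the weak, continuous, smooth and analytic versions of Tabachnikov's conjecture are equivalent. We do not prove the full conjecture. Two classes of ovals remain: those whose affine parametrization is entire and transcendental in the sense that $C$ is not algebraic, and those for which it is holomorphic in a finite strip bounded by natural boundaries.
\end{remark}

In Section 2 we prove Statement 1). We obtain a holomorphic family $Z(t,h)$ of invariant curves on which $T$ acts by $t\mapsto t+h$. In Section 3 we prove an addition theorem: the intermediate points of an orbit are determined algebraically by the jets at its endpoints. In Section 4 we use it to show that if $Z$ continues across one point of a horizontal line, then it continues across the whole line. This gives Statement 2), from which the other results are deduced in Subsection 4.4.

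\subsection{Historical remarks}

Tabachnikov \cite{tab} treated polynomial integrals under non-degeneracy assumptions. These were removed in \cite{gs}, with the help of a method of M.~Bialy and A.~E.~Mironov \cite{bm}. Glutsyuk \cite{gl} classified rationally integrable dual billiards, a class that includes outer billiards. Bialy \cite{bialy} proved that $C$ is an ellipse if the \emph{entire} exterior is foliated by invariant curves.

For ordinary billiards, local versions of the Birkhoff Conjecture were proved by A.~Avila, J.~De Simoi, V.~Kaloshin and A.~Sorrentino \cite{adk,ks}. Complex singularities already play a role in \cite{ks}. A proof of the near-boundary Birkhoff Conjecture is given in two recent preprints of OpenAI \cite{oai1,oai2}. They concern ordinary billiards, and none of their results is used here, but our plan is taken from them. The following ideas are theirs:
\begin{itemize}
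\item obtaining analyticity of the boundary from the curves with rotation numbers $1/q$;
\item constructing an analytic conjugacy by a Newton method that uses values and first derivatives at resonances;
\item determining finite chains of reflections from endpoint jets by a scaling in which the reflection points coalesce, and using this to rule out a partial continuation across the boundary of a strip.
\end{itemize}
We work out these steps for outer billiards. The last part of \cite{oai2}, based on growth estimates and probability, has no counterpart in the present paper. We also use Lazutkin's normal form \cite{laz}. Newton's method with obstructions that vanish for an a priori reason goes back to H.~R\"ussmann \cite{russ}.

\section{Analyticity of the curve and of the first integral}

In this section we prove Statement 1) of Theorem \ref{strip}.

\subsection{Coordinates and the closing property}

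After a homothety, $\gamma$ has period $2\pi$. One has $\gamma'''=-k\gamma'$, where $k(u)$ is the affine curvature. It is constant exactly when $C$ is an ellipse. Give the point $\gamma(u)-r\gamma'(u)$, $r>0$, the coordinates $(u,r)$. Then $T(u,r)=(u_1,r_1)$ is defined by
\begin{equation}\label{map}
\gamma(u)+r\gamma'(u)=\gamma(u_1)-r_1\gamma'(u_1).
\end{equation}
The same formula, with $u_1-u$ of the sign of $r$, defines $T$ for all real $r$. The map preserves $r\,dr\wedge du$ and satisfies $\partial u_1/\partial r>0$. The involution $(u,r)\mapsto(u,-r)$ conjugates it to $T^{-1}$. We use the lift that fixes the line $r=0$ and write $T^j(u,r)=(u_j,r_j)$.

Take the determinant of (\ref{map}) with $\gamma'(u_1)$, and note that $[\gamma'(\cdot),\gamma'(u_1)]$ solves $\psi''+k\psi=0$. For small $\delta=u_1-u$ this gives
\begin{equation}\label{R}
r=R_k(u,\delta),\qquad r_1=-R_k(u_1,-\delta),\qquad R_k(u,\delta)=\delta\int_0^1\psi(\theta)\,d\theta,
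\end{equation}
where $\psi''+K\psi=0$, $\psi(0)=1$, $\psi(1)=0$ and $K(\theta)=\delta^2k(u+\delta\theta)$. The Neumann series for $\psi$ yields
\begin{equation}\label{Rexp}
R_k(u,\delta)=\delta\Big(\frac12+\int_0^1\varkappa K\,d\theta+O(K^2)\Big),\qquad \varkappa(\theta)=\frac{\theta(1-\theta)^2}2 .
\end{equation}
This series converges for small $K$ with values in any commutative Banach algebra. It follows that
\begin{equation}\label{Texp}
T(u,r)=(u+2r+O(r^3),\ r+O(r^4)).
\end{equation}

\begin{lemma}\label{closing}
An integrable outer billiard is weakly integrable. A weakly integrable one has the following \emph{closing property}. If $q\ge1$, $p\in\zz$, $|p/q|$ is small enough and a real point satisfies $u_q=u+2\pi p$, then $r_q=r$ and $\det DT^q=1$ at that point.
\end{lemma}

\begin{proof}
By Birkhoff's theorem \cite[Chapter I]{herman}, an invariant simple closed curve going around $C$ is the graph of a continuous function $r(u)$. Let $f$ be the increasing map of the $u$-line induced by $T$ on this graph. Both sides of the graph are invariant. The twist condition and induction give $u_j>f^j(u)$ for $j\geq1$ above the graph, and $u_j<f^j(u)$ below it.

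Hence in a foliated neighborhood $u_q$ strictly increases with $r$. Let $p/q>0$ be smaller than the rotation number of a fixed leaf. Then $u_q=u+2\pi p$ defines a continuous graph between $C$ and that leaf. Its points lie on invariant graphs, so they are periodic, and the graph is invariant. This is weak integrability.

Now let a graph consist of periodic points with rotation number $p/q>0$. By the same inequalities, $u_q=u+2\pi p$ holds only on this graph. The determinant equals $1$ by invariance of area. The case $p<0$ follows by reversibility. If $p=0$, then $r=0$, and (\ref{Texp}) applies.
\end{proof}

From now on the billiard is weakly integrable.

\subsection{Analyticity of the curve}

\begin{proposition}\label{ana}
The function $k$ is analytic, and hence so is $\gamma$.
\end{proposition}

\begin{proof}
Let $q$ be large, $h=2\pi/q$, and let $f$ be a real periodic function. Consider a $q$-periodic sequence $w=(w_j)$ of periodic functions of $x$ with $w_0=0$. Set
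$$u_j=x+jh+w_j,\qquad \delta_j=u_{j+1}-u_j,\qquad E_j=R_f(u_j,\delta_j)+R_f(u_j,-\delta_{j-1}).$$
Define $e_j(w,f)$ by
\begin{gather}
E_j=\tfrac12(w_{j+1}-2w_j+w_{j-1})+h^3\ell f(x+jh)+e_j(w,f),\label{Ej}\\
\ell f(x)=\int_0^1\varkappa(\theta)\big(f(x+h\theta)-f(x-h\theta)\big)\,d\theta.\nonumber
\end{gather}
We work in two settings.

(A) The norm $\|\cdot\|$ is the sup-norm, and $f\in C^1$.

(B) The function $f$ is a trigonometric polynomial of degree less than $q$, and
$$\|\varphi\|=\sup_n\frac{\Pi_n|\hat\varphi_n|}{1+|n|},\qquad \Pi_n=(1+|n|)^se^{\sigma\min(|n|,Q)},\qquad s\ge4,\quad \sigma\ge0,\quad Q\in\mathbb N.$$

Both norms are translation invariant, and submultiplicative up to a constant independent of $\sigma$ and $Q$. In both settings,
$$\|f(x+c+v)-f(x+c+\tilde v)\|\le \mathrm{const}\,\|f'\|\,\|v-\tilde v\|\qquad\text{for real } c \text{ and real } v,\tilde v=O(h^2).$$
In (B) this follows from Taylor's formula and the bound $\|f^{(i)}\|\le q^{i-1}\|f'\|$. Set
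$$\|w\|_*=\max_j\big(h^{-2}\|w_j\|+h^{-3}\|w_{j+1}-w_j\|\big).$$
Let $\|f\|$, $\|f'\|$ and $\|w\|_*$ be bounded. By (\ref{Rexp}), $e_j=O(h^5)$, and $e_j$ has Lipschitz constant $O(h^5)$ with respect to $\|w\|_*$. In (A) it also has Lipschitz constant $O(h^5)$ with respect to $\|f\|_{C^1}$. Moreover $\|\ell f\|\le h\|f'\|$.

The inverse of the second difference with $w_0=w_q=0$ maps a right-hand side of size $h^4$ to a sequence with $\|w\|_*=O(1)$. Thus the equations $E_1=\dots=E_{q-1}=0$ form a fixed point problem with contraction constant $O(h)$. Its solution $w(f)$, obtained by iteration from $w=0$, is the same in both settings and has $\|w(f)\|_*=O(1)$. In (A) it is Lipschitz in $\|f\|_{C^1}$.

For $f=k$ the solution is an orbit segment with $u_q=u_0+2\pi$. The closing property gives $E_0=0$. Summing (\ref{Ej}) over a period and taking the $q$-th Fourier coefficient, we get
$$2iqh^3\,\hat k_q\int_0^1\varkappa(\theta)\sin2\pi\theta\,d\theta=-\sum_j\widehat{e_j(w(k),k)}_q .$$
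The integral is positive, since $\varkappa(\theta)>\varkappa(1-\theta)$ on $(0,\frac12)$. Let $f$ be the part of the Fourier series of $k$ with $|n|<q$, and set $A(\sigma)=\sup_n\Pi_n|\hat k_n|<\infty$. Compare $e_j(w(k),k)$ with $e_j(w(f),f)$ in (A), and estimate the latter in (B). As long as $A(\sigma)\le3A(0)$, we obtain for large $q$
$$|\hat k_q|\le C_1q^{-2}\sum_{n\ge q}(1+n)|\hat k_n|+\frac{C_2}{q\,\Pi_q}.$$
Here $C_1$ depends only on $k$, while $C_2$ and the threshold for $q$ depend only on $k$ and $s$. Hence
$$\Pi_q|\hat k_q|\le 4C_1A(\sigma)\Big(\frac1q+\frac1{s-2}\Big)+\frac{C_2}q .$$
Choose $s$ large, and then $N$ large, so that the right-hand side is at most $A(0)$ for $q\ge N$. For $0\le q<N$ and $\sigma\le\sigma_0=(\log2)/N$, one has $\Pi_q|\hat k_q|\le2A(0)$.

So for $\sigma\le\sigma_0$ the bound $A(\sigma)\le3A(0)$ implies $A(\sigma)\le2A(0)$. By continuity in $\sigma$, we get $A(\sigma_0)\le2A(0)$ for every $Q$. Letting $Q\to\infty$ shows that $\hat k_n$ decays exponentially.
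\end{proof}

\subsection{Analytic conjugacy with the shear}

\begin{proposition}\label{conj}
Near the circle $h=0$ there is a real-analytic diffeomorphism $\Psi(t,h)=(u,r)$, commuting with translation by $2\pi$, such that
\begin{equation}\label{conjeq}
T\Psi(t,h)=\Psi(t+h,h).
\end{equation}
The function $u=t+O(h^2)$ is even in $h$, and $r=h/2+O(h^3)$ is odd in $h$.
\end{proposition}

\begin{proof}
\emph{Step 0: preparation.} Start from the coordinates $(x,y)=(u,2r)$. Suppose that
$$T=(x+y+f_l(x)y^l+\dots,\ y+g_l(x)y^{l+1}+\dots),\qquad l\ge3.$$
The mean of $g_l$ vanishes, since a loop $y=\mathrm{const}$ and its image enclose the same area. The substitution $(x+v(x)y^{l-1},\,y+w(x)y^l)$ with $w'=g_l$, $v'=w+f_l$ and a suitable mean of $w$ raises $l$ by one. We may therefore take $l$ as large as we wish.

For small $\rho$ and $0\le\alpha<\rho/2$, set $s=2\rho-\alpha$ and
$$D_\alpha=\{|\im x|<s,\ |y|<\rho-\alpha\},\qquad D'_\alpha=D_\alpha\cap\{|\im(x+y)|<s\}.$$
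Assume that a real holomorphic change of variables on $D_\alpha$ brings $T$ to the form
$$\Phi=(x+y+f,\ y+g),\qquad |f|,|g|\le\eps\ \text{ on } D'_\alpha.$$
Assume also that this change is $O(\rho)$-close to the identity in $C^1$, and that the invariant form is $\lambda\,dy\wedge dx$ with $\lambda=y+O(\rho^2)$. Initially this holds with $\alpha=0$ and $\eps=O(\rho^l)$.

Put $\delta=\eps^\kappa\ll\rho$, where $\kappa>0$ is a small absolute constant. We write $\varphi\prec\eps^j$ if $|\varphi|\le c\,\delta^{-c}\eps^j$ after $\alpha$ is increased by $c\delta$, for some absolute constant $c$. Let $\varphi_n(y)$ denote the Fourier coefficients in $x$. Modes with $|n|>\delta^{-2}$ of a bounded function contribute $\prec\eps^2$, so we consider only $|n|\le\delta^{-2}$. A \emph{resonance} of a mode $n\ne0$ is a point $\omega\in\frac{2\pi}n\zz$ in the current $y$-disc.

\emph{Step 1: division.} Set $m_n=\max(1,|e^{iny}|)$. If $|\varphi|\le\eps$ on $D'_\alpha$, then shifting the contour gives $|\varphi_n|\le\eps e^{-|n|s}m_n$. Conversely, such bounds give $\varphi\prec\eps$ on $D'$, and without the factor $m_n$ they give $\varphi\prec\eps$ on $D$.

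For each $n\neq0$ choose a circle $|y|=\rho_n\in(\rho-\alpha-\delta,\rho-\alpha)$ at distance at least $\delta^2/10$ from $\frac{2\pi}n\zz$. On it $|e^{iny}-1|\ge m_n\delta^2/c$. The function
$$v_n(y)=\frac{\varphi_n(y)}{e^{iny}-1}-\sum_\omega\frac{\varphi_n(\omega)}{in(y-\omega)}$$
is holomorphic in the disc. By the maximum principle, $v_n\prec\eps e^{-|n|s}$. Also $|(e^{iny}-1)v_n-\varphi_n|\le c\,m_n\sum_\omega|\varphi_n(\omega)|$. Hence, if $\varphi_n(\omega)\prec\eps^2e^{-|n|s}$ at all resonances, then $v=\sum v_ne^{inx}$ satisfies
\begin{equation}\label{div}
v\prec\eps,\qquad v(x+y,y)-v(x,y)-\varphi+\varphi_0\prec\eps^2 .
\end{equation}

\emph{Step 2: resonances.} Let $\omega$ be a resonance of $n$, let $q=|n|$, and set $\eta=\eps\delta^{-5}$. Increase $\alpha$ by $2\delta$. For $|y-\omega|\le\eta$, the first $q$ iterates $(x_j,y_j)$ stay in the domain of $\Phi$, and
$$x_q-x-q\omega=q(y-\omega)+O(q^2\eps),\qquad y_q-y=O(q\eps).$$
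By Rouch\'e's theorem, $x_q=x+q\omega$ has a unique solution $y=Y(x)$ with $|Y-\omega|<\eta$, and it is holomorphic in the strip.

Let $x$ be real. The original coordinate $u$ is $C^1$-close to $x$, so $u_q-u-q\omega$ has opposite signs at $y=\omega\pm\eta$. By the closing property its zero is a periodic point, which must be $(x,Y(x))$. So $y_q=y$ and $\det D\Phi^q=1$ on the graph of $Y$ for real $x$, and hence for all $x$ in the strip. This gives
$$\sum_{j<q}g(x+j\omega,\omega)\prec\eps^2,\qquad\sum_{j<q}(f_x+g_y-g_x)(x+j\omega,\omega)\prec\eps^2 .$$
Therefore
\begin{equation}\label{res}
|g_n(\omega)|+|inf_n(\omega)+g_n'(\omega)|\prec\eps^2e^{-|n|s}.
\end{equation}
The case $q=1$, $\omega=0$ also gives $g_0(0)\prec\eps^2$.

\emph{Step 3: the mean of $g$.} One has $(\lambda\circ\Phi)\det D\Phi=\lambda$. Hence $\lambda(x+y,y)-\lambda(x,y)\prec\eps$. The maximum principle on the circles of Step 1 gives $\lambda-\lambda_0\prec\eps$. Expanding the same identity one order further, we get
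$$\lambda(x+y,y)-\lambda(x,y)+\lambda_0'g+\lambda_0(f_x+g_y-g_x)\prec\eps^2.$$
Averaging over $x$ gives $(\lambda_0g_0)'\prec\eps^2$, so $\lambda_0g_0\prec\eps^2$. Since $|\lambda_0|\ge\rho/4$ for $|y|\ge\rho/2$, the maximum principle yields $g_0\prec\eps^2$.

\emph{Step 4: iteration.} By (\ref{div}), (\ref{res}) and Step 3, there is $w\prec\eps$ with
$$w(x+y,y)-w(x,y)-g\prec\eps^2.$$
We choose its mean to be $w_0=-f_0$. Differentiating the $n$-th Fourier coefficient of the last relation at a resonance gives $inw_n(\omega)-g'_n(\omega)\prec\eps^2e^{-|n|s}$. By (\ref{res}), Step 1 applies to $w+f$. It gives $v\prec\eps$ with
$$v(x+y,y)-v(x,y)-w-f\prec\eps^2.$$
After the real substitution $(x+v,y+w)$, the new $f$ and $g$ are $\prec\eps^2$. If $\kappa$ is small enough, they are at most $\eps^{3/2}$, and $v,w$ have $C^1$-norm at most $\eps^{1/2}$. Take $l>2/\kappa$ and $\rho$ small. Then the losses $c\delta$ add up to less than $\rho/2$, the assumptions of Step 0 persist, and the substitutions converge. The limit gives (\ref{conjeq}).

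\emph{Step 5: normalization.} The circle $h=0$ consists of fixed points, so it is mapped to $r=0$. Considering the circles with $h/2\pi$ irrational shows that the conjugacy is unique up to $t\mapsto t+c(h)$. Normalize $u-t$ to have zero mean. The map $(u(t,-h),-r(t,-h))$ is another normalized conjugacy, so $u$ is even and $r$ is odd in $h$. Substituting the Taylor series in (\ref{conjeq}) and using (\ref{Texp}) gives the leading terms.
\end{proof}

Define $Z(t,h)$ by the formulas
\begin{equation}\label{Z}
Z(t\pm h/2,h)=\gamma(u)\pm r\gamma'(u),\qquad (u,r)=\Psi(t,h).
\end{equation}
They agree by (\ref{map}) and (\ref{conjeq}). The map $Z$ is periodic in $t$ and even in $h$, and $T(Z(t,h))=Z(t+h,h)$ for $h>0$. Taylor expansion gives $Z(t,0)=\gamma(t)$ and $[\gamma'(t),Z-\gamma(t)]=-h^2/8+O(h^4)$. Hence $(t,h^2)$ are analytic coordinates near $C$, and
\begin{equation}\label{jac}
[Z_t,Z_h]=-h/4+O(h^3).
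\end{equation}
This Jacobian depends only on $h$, because it is invariant under $t\mapsto t+h$. The coordinate $h^2$ is a first integral. This proves Statement 1) of Theorem \ref{strip}.

\section{Chains of reflections and an addition theorem}

\subsection{The addition theorem}

Let $\mm$ be the field of germs of meromorphic functions of $(t,h)$ along the circle $t\in\rr/2\pi\zz$, $h=0$. For $\sigma\in\cc$ set $Z_\sigma(t,h)=Z(t+\sigma h,h)$. Write $Z_0=(x,y)$. Then $\partial_x$ and $\partial_y$ are derivations of $\mm$, whose coefficients have poles only on $h=0$.

Let $J(Z_i,Z_j)$ be the infinite list formed by the coordinates of $Z_i$ and $Z_j$, and all the partial derivatives of $Z_j$ with respect to the coordinates of $Z_i$. Let $K_n\subset\mm$ be the field generated over $\cc$ by $J(Z_0,Z_n)$.

\begin{theorem}\label{add}
1) For $0<j<n$ the coordinates of $Z_j$ are algebraic over $K_n$.

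2) For infinitely many $m>0$ the coordinates of $Z_1$ lie in the field $K_mK_{-m}$.
\end{theorem}

\begin{definition}
A \emph{chain} is a sequence of holomorphic maps $W_0,\dots,W_n$ from a domain in the $(t,h)$-plane to $\cc^2$ such that
$$[W_j-W_{j-1},\,d(W_j+W_{j-1})]=0\qquad\text{for all } j.$$
\end{definition}

The sequence $Z_0,\dots,Z_n$ is a chain by (\ref{Z}). In a general chain, each $W_j$ is obtained from $W_{j-1}$ by an outer billiard reflection in its own curve.

Given finitely many nonzero elements of $\mm$, near all but finitely many points $(t_1,0)$ of the circle each of them is a power of $h$ times a nonvanishing holomorphic function. We call such $t_1$ \emph{generic}.

\subsection{Rigidity of chains}

\begin{lemma}\label{rigid}
Fix $n$, a real $t_1$ and a small disc $B=\{|t-t_1|\le\eta\}$. Let $h_1\ne0$ be small enough. Let $W_0,\dots,W_n$ be a chain depending holomorphically on a parameter $\eps$ and defined near $B\times\{h_1\}\times\{\eps=0\}$. Suppose that $W_j=Z_j$ for $\eps=0$, and that $W_0=Z_0$, $W_n=Z_n$ for all $\eps$. Then $W_j=Z_j$ for all $j$ and $\eps$.
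\end{lemma}

\begin{proof}
Use $(t,s)$, $s=h^2$, as coordinates in the plane near $\gamma(t_1)$. The midpoint $(W_{j-1}+W_j)/2$ has rank one as a map of $(t,h)$. Its image is a curve $\gamma_j^\eps$ that contains a graph
$$s=\varphi_j(t,\eps),\qquad |t-t_1|<\eta/2,\qquad \varphi_j(t,0)=0.$$
One has $W_j=T_j(W_{j-1})$, where $T_j$ is the outer billiard map of $\gamma_j^\eps$. We must show that all the $\varphi_j$ vanish. If they do not, write $\varphi_j=\eps^\nu f_j(t)+O(\eps^{\nu+1})$ with $\nu\ge1$ and some $f_j\not\equiv0$.

The maps $(u,r)\mapsto\gamma_j^\eps(u)\pm r(\gamma_j^\eps)'(u)$ are folds along $r=0$. So $T_j$ is holomorphic in $\eps$ and the coordinates $(t,w)$, where $w^2=s-\varphi_j(t,\eps)$. It fixes the points with $w=0$, and it equals $(t+w,w)$ for $\eps=0$. Thus
$$T_j(t,w)=\big(t+w+O(\eps w),\ w+O(\eps w)\big).$$
At each step choose the root $w$ that is close to $h$. Then $T_n\circ\dots\circ T_1\circ Z_0$ is holomorphic on the connected domain
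$$|t-t_1|<\eta/4,\qquad c|\eps|^\nu<|h|^2<\eta_0^2,\qquad |\eps|<\eps_0.$$
Here $c$ is large, and $\eta_0$ depends only on $B$ and $n$. If $|h_1|<\eta_0$, this domain contains $(t_1,h_1,0)$. So the composition equals $Z_n$ on the whole domain.

Put $h=\eps^{\nu/2}\zeta$ and let $\eps\to+0$. Along the orbit $s/\eps^\nu\to\zeta^2$. Comparing the total increments of $t$, we get
$$\sum_{j=1}^n\sqrt{\zeta^2-f_j(t)}=n\zeta\qquad\text{for large }|\zeta|.$$
Expansion at $\zeta=\infty$ gives $\sum_jf_j^p=0$ for every $p\ge1$. Hence all the $f_j$ vanish, a contradiction.
\end{proof}

\subsection{Algebraicity. Proof of Statement 1) of Theorem \ref{add}}

Let $L\subset\mm$ be generated over $K_n$ by the coordinates of $Z_1,\dots,Z_{n-1}$ and all their derivatives with respect to $x$ and $y$. We first show that $L$ is a finitely generated extension of $K_n$.

Locally, write the tangent lines to $\gamma$ as $y=\mu x-g(\mu)$. The tangency point has abscissa $g'(\mu)$. The billiard map is given by
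\begin{equation}\label{leg}
y=\mu x-g(\mu),\qquad x_1=2g'(\mu)-x,\qquad y_1=\mu x_1-g(\mu).
\end{equation}
Let $\mu_j$ be the slope of the line $Z_{j-1}Z_j$. Let $L_N\subset L$ be generated over $K_n$ by the $\mu_j$ and the $g^{(i)}(\mu_j)$ with $1\le j\le n$, $i\le N$. By (\ref{leg}), $L=\bigcup_N L_N$.

For $N\ge2$, the chain rule expresses the $N$-th derivative of $Z_n$ with respect to $Z_0$ as
$$2\sum_{j=1}^ng^{(N+1)}(\mu_j)\,(d\mu_j)^N\,V_j+\text{terms with coefficients in }L_N.$$
Here $V_j\ne0$ is the image of the vector $(1,\mu_j)$ under $DT^{n-j}$, and both $V_j$ and $d\mu_j$ have coefficients in $L_2$. The slope $\mu_j$ is a nonconstant function of
$$u(t+(j-\tfrac12)h,h)=t+(j-\tfrac12)h+O(h^2).$$
So the forms $d\mu_j$ are pairwise non-proportional, and their $N$-th powers are linearly independent for $N\ge n-1$. Hence $L_{N+1}=L_N$ for all large $N$, and $L$ is finitely generated.

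Let $\xi=(\xi_1,\dots,\xi_d)$ be a transcendence basis of $L$ over $K_n$, and let $L=K_n(\xi,\zeta)$. Write $\partial_x\xi$, $\partial_y\xi$ and the $Z_j$ as rational functions of $(\xi,\zeta)$ over $K_n$. Choose a generic $t_1$, and $B$, $h_1$ as in Lemma \ref{rigid}. Near $B\times\{h_1\}$ the coefficients involved are then holomorphic, the denominators do not vanish, and $\zeta$ is a simple root of its minimal polynomial.

Thus $\xi$ solves a Pfaffian system that is holomorphic near its graph over $B\times\{h_1\}$. The integrability conditions and the chain equations are identities in $L$. Since the $\xi_i$ are algebraically independent, these identities hold for all nearby values of $\xi$. By the Frobenius theorem, our solution lies in a $d$-parameter family of solutions defined near $B\times\{h_1\}$. Each of them gives a chain with ends $Z_0$ and $Z_n$.

By Lemma \ref{rigid}, all these chains coincide. But $\xi$ is a rational function of the derivatives of the chain, with coefficients in $K_n$. So $d=0$. \qed

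\subsection{Rationality. Proof of Statement 2) of Theorem \ref{add}}

Let $I(n)$ be the ideal of polynomial relations over $\cc$ among the entries of $J(Z_0,Z_n)$. The substitution $t\mapsto t+ih$, $i\in\zz$, shows that it is also the ideal of relations of $J(Z_i,Z_{i+n})$. Statement 2) follows from the next two lemmas.

\begin{lemma}
Let $m\ge2$. If the coordinates of $Z_1$ do not both lie in $K=K_mK_{-m}$, then $I(m-1)=I(m+1)$.
\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the slope of the line $Z_0Z_{\pm1}$. By (\ref{leg}),
\begin{equation}\label{hopf}
\partial_x\mu_\pm+\mu_\pm\partial_y\mu_\pm=0,\qquad Z_{\pm1}=Z_0-\frac{2}{\partial_y\mu_\pm}(1,\mu_\pm).
\end{equation}
The field $K$ is stable under $\partial_x$ and $\partial_y$. So $\mu_+\notin K$, while $\mu_+$ is algebraic over $K$ by Statement 1). Let $P$ be its minimal polynomial, and let $\tilde\mu\ne\mu_+$ be another root. Near a generic point $(t_1,0)$ this root is a convergent Puiseux series in $h$.

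Isomorphisms of algebraic extensions of $K$ commute with the derivations. So $\tilde\mu$ satisfies the first equation in (\ref{hopf}). This means that the line $\Lambda(t,h)$ through $Z_0$ with slope $\tilde\mu$ has rank at most one, as a map to the dual projective plane. The line $\Lambda(t,0)$ passes through $\gamma(t)$. There are two cases.

\emph{Case 1: $\Lambda(t,0)$ is tangent to $\gamma$ at $\gamma(t)$ for all $t$.} By the rank theorem, $\Lambda(t,h)$ is tangent to $\gamma$ at a nearby point. Only two such lines pass through $Z_0$, so $\tilde\mu=\mu_-$.

\emph{Case 2: $\Lambda(t,0)$ is transverse to $\gamma$,} after a small change of $t_1$. Then the lines $\Lambda(t,0)$ foliate a neighborhood of $\gamma(t_1)$. By the rank theorem, $\Lambda(t,h)$ is the leaf through $Z_0(t,h)$. So $\tilde\mu$ is meromorphic and even in $h$. The involution $h\mapsto-h$ preserves $K$, fixes $\tilde\mu$ and interchanges $\mu_+$ and $\mu_-$. Hence the minimal polynomials of $\mu_+$ and $\mu_-$ have the common root $\tilde\mu$, and they coincide.

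In both cases $P(\mu_-)=0$. By (\ref{hopf}), the $K$-isomorphism $K(\mu_+)\to K(\mu_-)$ maps $Z_1$ to $Z_{-1}$. So it maps $J(Z_1,Z_m)$ to $J(Z_{-1},Z_m)$, and $I(m-1)=I(m+1)$.
\end{proof}

\begin{lemma}
One has $I(m-1)\ne I(m+1)$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Otherwise $I(n)=I(n+2)=I(n+4)=\dots$ for some $n\ge2$. Evaluate an element of $I(n)$ on $J(Z_0,Z_\sigma)$. The Laurent coefficients of the result in $h$ are polynomials in $\sigma$ with infinitely many zeros. Hence $J(Z_0,Z_\sigma)$ satisfies all the relations in $I(n)$ for every $\sigma\in\cc$.

Let $\mathcal R$ be the ring generated by $J(Z_0,Z_n)$. Replacing $Z_n$ by $Z_{n+\eps}$ is therefore a well-defined homomorphism on $\mathcal R$, and it commutes with $\partial_x$ and $\partial_y$. By Statement 1), the coordinates of $Z_1,\dots,Z_{n-1}$ lie in a ring $\mathcal R[1/\Delta][\zeta]$. Here $0\neq\Delta\in\mathcal R$, and the minimal polynomial of $\zeta$ is monic over $\mathcal R[1/\Delta]$ with invertible discriminant.

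Choose a generic $t_1$, and $B$, $h_1$ as in Lemma \ref{rigid} for chains of length $2n$. By the implicit function theorem the homomorphism extends to this ring, with values in the functions holomorphic near $B\times\{h_1\}\times\{\eps=0\}$. It still commutes with the derivations. So it deforms $Z_0,\dots,Z_n$ into a chain with ends $Z_0$ and $Z_{n+\eps}$.

The list $J(Z_{n+\eps},Z_{2n})$ also satisfies $I(n)$. In the same way, $Z_n,\dots,Z_{2n}$ deforms into a chain with ends $Z_{n+\eps}$ and $Z_{2n}$. Joining the two chains gives a nontrivial deformation of $Z_0,\dots,Z_{2n}$ with fixed ends. This contradicts Lemma \ref{rigid}.
\end{proof}

\section{Analytic continuation. Proofs of the main theorems}

In Subsections 4.1--4.3 we prove Statement 2) of Theorem \ref{strip}. The other results are proved in Subsection 4.4.

\subsection{The strip of meromorphy}

Let $Z$ be holomorphic for $|\im t|<\eta$, $|h|<\rho$. For $|h|<\rho$, let $a(h)\le\infty$ be the supremum of those $b$ for which $Z$ extends meromorphically to a neighborhood of $\{0\le\im t\le b\}\times\{h\}$. The function $a$ is lower semicontinuous.

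It is also superharmonic, or identically $+\infty$. Otherwise some smooth function $\psi$ with $\Delta\psi>0$ would touch $a$ from below at a point $h_0$. By E.~E.~Levi's theorem \cite{levi}, a function meromorphic on $\{\im t<\psi(h)\}$ extends across the boundary points at which $\Delta\psi>0$. This would contradict the definition of $a(h_0)$.

Call a point $t$ with $\im t=a(h_0)$ \emph{regular} if $Z$ extends from below to a meromorphic function near $(t,h_0)$. Call it \emph{singular} otherwise.

\begin{proposition}\label{wall}
For all real $h_0\in(-\rho,\rho)$ outside a countable set, either $a(h_0)=\infty$, or all the points of the line $\im t=a(h_0)$ are singular.
\end{proposition}

\begin{proof}
The elements of the fields $K_n$ are meromorphic near $\rr\times(-\rho,\rho)$. Consider the minimal polynomials of the coordinates of $Z_j$ over $K_n$, for all $0<j<n$. Exclude those $h_0$ for which the line $h=h_0$ lies in the polar set of one of their coefficients, or in the zero set of one of their discriminants. Exclude also the $h_0$ with $h_0/2\pi$ rational. The excluded set is countable.

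Let $a(h_0)<\infty$. The set of regular points is open and $2\pi$-periodic. By compactness, it is not the whole line. Suppose that it is nonempty.

For every point $t_*$ of the line there are $0<j<n$ such that $t_*-jh_0$ and $t_*+(n-j)h_0$ are regular. Apply Statement 1) of Theorem \ref{add}, and continue the resulting identities along a vertical segment. We find that the coordinates of $Z$ satisfy monic equations whose coefficients are meromorphic near $(t_*,h_0)$. On the line $h=h_0$, the poles of the coefficients and the zeros of the discriminants are isolated. At all other points near $t_*$, the implicit function theorem extends $Z$.

So there are only finitely many singular points modulo $2\pi$. Each progression $t+h_0\zz$ therefore contains only finitely many of them. Choose a regular point $t_0$ such that $t_0+h_0$ is singular. Choose $m$ as in Statement 2) of Theorem \ref{add}, so large that $t_0\pm mh_0$ are regular. Then $Z_0$ and $Z_{\pm m}$ are meromorphic near $(t_0,h_0)$, and hence so is $Z_1$. Thus $t_0+h_0$ is regular, a contradiction.
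\end{proof}

Set $H=a(0)$. Then $\gamma=Z(\cdot,0)$ is meromorphic for $0\le\im t<H$. By real symmetry it is meromorphic for $|\im t|<H$.

\subsection{The natural boundary}

\begin{lemma}\label{prop}
Let $\gamma$ be continued holomorphically to a disc $B$. Suppose that $Z$ continues, together with $\gamma$, holomorphically to a neighborhood of one point of $B\times\{0\}$. Then it continues holomorphically to a neighborhood of $B\times\{0\}$.
\end{lemma}

\begin{proof}
Since $\gamma$ is an immersion, (\ref{Z}) determines $Z$ and $\Psi$ from each other near $h=0$. So we may work with $\Psi$. It suffices to show the following: if $\Psi$ is holomorphic near $B_0\times\{0\}$ for an open disc $B_0\Subset B$, then it extends to a neighborhood of $(t_1,0)$ for each $t_1\in\partial B_0$. An increasing family of discs then exhausts $B$.

Let $B_0'\Subset B_0$ be a smaller disc, and let $B'\Subset B$ be a disc containing $\overline{B_0}$. Take $t\in B_0'$ and a small complex $h\ne0$. By (\ref{Texp}),
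$$T^j\Psi(t,h)=\big(t+jh+O(h^2),\ h/2+O(h^3)\big)$$
as long as $t+jh\in B'$, since this allows only $O(1/|h|)$ steps. So (\ref{conjeq}) extends $\Psi$ to those $(t,h)$ with $t\in B'$ for which $t+h\zz$ meets $B_0'$. The extension is single-valued, because $B_0'$ is convex.

Multiplying $t$ and $h$ by the same unimodular constant, we may picture $B_0$ as tangent from below to the horizontal line through $t_1$. Consider the discs
$$t=t_1+i\eps(\tau-\zeta^2),\qquad h=\rho'\zeta,\qquad |\zeta|\le1,\qquad -2\le\tau\le\tfrac12,$$
with $\eps>0$ small. For $\tau=-2$ one has $t\in B_0$ on the whole disc. Let $|\zeta|=1$. If $\re\zeta^2\ge\frac34$, then again $t\in B_0$. Otherwise $|\im\zeta|\ge8^{-1/2}$, and the line $t+\rr\zeta$ meets $B_0$.

By compactness, we can choose $B_0'$ and then $\rho'$ so that $\Psi$ is holomorphic near the disc $\tau=-2$ and near the boundaries of all the discs. Regard $(\tau,\zeta)$ as complex coordinates. The Laurent coefficients of $\Psi$ at negative powers of $\zeta$ vanish for $\tau$ near $-2$, and hence identically. So $\Psi$ extends to a neighborhood of all the discs. The point $\tau=\zeta=0$ is $(t_1,0)$.
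\end{proof}

\begin{proposition}\label{natural}
If $H<\infty$, then $\gamma$ does not extend holomorphically across any point $t_*$ with $\im t_*=H$.
\end{proposition}

\begin{proof}
Suppose that it does. The polar set of $Z$ meets $h=0$ in a discrete subset of the strip, so Lemma \ref{prop} applies. Thus $Z$ extends to a bidisc $|t-t_*|<c$, $|h|<c$.

By lower semicontinuity, $a(h)>H-c/2$ for small $h$. If such an $h$ is real and $a(h)<H+c/2$, then the line $\im t=a(h)$ contains a regular point. By Proposition \ref{wall}, $a(h)\ge H+c/2$ for all small real $h$ outside a countable set.

A segment with a countable set removed is not thin at its endpoint \cite[Section 3.8]{ran}. That is, the value of a superharmonic function at the endpoint equals its lower limit along this set. Hence $a(0)\ge H+c/2$, a contradiction.
\end{proof}

\subsection{Absence of poles. Proof of Theorem \ref{strip}}

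\begin{proposition}\label{poles}
The map $\gamma$ has no poles in the strip $|\im t|<H$.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ has a pole of order $p\ge1$. By symmetry we may assume that it lies in the upper half of the strip, and we take it as the origin of $t$. In suitable unimodular affine coordinates,
$$\gamma=\big(t^{-p}(1+O(t)),\ ct^e(1+O(t))\big),\qquad c\ne0,\quad e>-p,\quad e\ne0.$$
The identity $[\gamma',\gamma'']=1$ forces $e=p+3$. Also $k=O(t^{-2})$.

The map $Z=(X,Y)$ is meromorphic at $(0,0)$. So its coordinates expand in $\cc((t))[[h]]$, and by (\ref{Z}) so do the components of $\Psi$:
$$u=t+\sum_{j\ge2}u^{(j)}(t)h^j,\qquad r=\frac h2+\sum_{j\ge3}r^{(j)}(t)h^j.$$
Give $t^ih^j$ the degree $i+j$, and give the $i$-th derivative of $k$ the weight $i+2$. By (\ref{R}), the coefficient of $r^j$, $j\ge1$, in either component of $T$ is a polynomial of weight $j-1$ in $k$ and its derivatives. So this coefficient is $O(u^{1-j})$.

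Equation (\ref{conjeq}) expresses the derivatives of $r^{(3)},u^{(2)},r^{(4)},u^{(3)},\dots$ in turn through the coefficients found earlier. By induction, the derivatives of $u^{(j)}$ and $r^{(j)}$ are $O(t^{-j})$. Hence $u^{(j)},r^{(j)}=O(t^{1-j})$, and all the terms of $u$ and $r$ have degree at least $1$.

By (\ref{Z}), the lowest homogeneous parts $X^0$ and $Y^0$ of $X$ and $Y$ have degrees $-p$ and $p+3$. They are rational functions, since $X$ and $Y$ are ratios of power series. Set $h=1$ and write
$$X_\pm=X^0(t\pm\tfrac12,1),\quad Y_\pm=Y^0(t\pm\tfrac12,1),\quad \xi=\frac{X_++X_-}2,\quad \upsilon=\frac{Y_++Y_-}2.$$
The lowest parts of (\ref{Z}) show that $\upsilon^p\xi^{p+3}=c^p$, and that $(X_-,Y_-)$ lies on the tangent line to this curve at $(\xi,\upsilon)$. Thus
\begin{equation}\label{tan}
Y_-=\upsilon\,(1+\nu-\nu X_-/\xi),\qquad \nu=1+3/p.
\end{equation}
The lowest part of (\ref{jac}), together with Euler's identity for homogeneous functions, gives
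\begin{equation}\label{wr}
(p+3)X_-'Y_-+pX_-Y_-'=-1/4.
\end{equation}

The rational function $X^0(t,1)$ is nonzero and vanishes at infinity, so it has a finite pole. Let $t_0+\frac12$ be a pole with the least real part. Then $X_-$ is holomorphic at $t_0$, and $\xi$ has a pole there. So $\upsilon$ vanishes at $t_0$ to order at least $\nu>1$. By (\ref{tan}), the same holds for $Y_-$. Hence the left-hand side of (\ref{wr}) vanishes at $t_0$, a contradiction.
\end{proof}

Propositions \ref{natural} and \ref{poles} and real symmetry give Statement 2). Theorem \ref{strip} is proved.

\subsection{Proofs of Theorems \ref{cont} and \ref{alg} and of Corollary \ref{supp}}

\begin{proof}[Proof of Theorem \ref{cont}]
The curve is analytic by Theorem \ref{strip}. Suppose that it is not an ellipse, and let $\phi:S\to\cp^2$ be an analytic continuation. In a local coordinate $z$, the formula $du^3=[\phi',\phi'']\,dz^3$ defines a nonzero meromorphic cubic differential on $S$. Let $\Sigma$ be the discrete set formed by its zeros and poles and by the points mapped to infinity.

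On the universal cover of $S\setminus\Sigma$, choose a primitive $u$ such that $\phi=\gamma\circ u$ near a point over $C$. Along any path, this identity persists while $u$ stays in the strip. The function $u$ cannot reach the boundary of the strip, since $\phi\circ u^{-1}$ would then continue $\gamma$ across it. Hence $|\im u|<H$ and $\phi=\gamma\circ u$ on the whole cover.

Now let $z=0$ be a point of $\Sigma$, and let $du^3$ have order $n$ there.

\emph{Case 1: $n\le-3$.} Let $\mu$ be the slope of the tangent line. In terms of Schwarzian derivatives,
$$2k=\{\mu,u\}=\big(\{\mu,z\}-\{u,z\}\big)(du/dz)^{-2}.$$
Both Schwarzians on the right are $O(z^{-2})$, and $|du/dz|\ge\mathrm{const}/|z|$. So $k$ is bounded near $z=0$. The flat metric $|du|$ is complete at this puncture. Hence the strip contains arbitrarily large discs on which $k$ is bounded by one constant.

It follows that $H=\infty$ and, by periodicity, that $k$ is uniformly bounded on a sequence of horizontal lines tending to infinity. By real symmetry and the maximum principle, $k$ is bounded on $\cc$. So it is constant and $C$ is an ellipse. This case is therefore impossible.

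\emph{Case 2: $n>-3$.} Then $u=u_*+cz^{1+n/3}(1+O(z))$ with $c\neq0$. The values of $u$ on the cover fill a punctured neighborhood of $u_*$, so $u_*$ lies inside the strip. Since $\gamma$ is injective near $u_*$, the function $u$ is single-valued and holomorphic at $z=0$. The branch of $\phi$ at $z=0$ is thus the branch of $\gamma$ at $u_*$.

We conclude that $\phi=\gamma\circ u$ on the universal cover of $S$, with $u$ holomorphic. Since $\gamma$ is holomorphic and $[\gamma',\gamma'']=1$, every local branch is finite, smooth and free of inflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Take the normalization of an irreducible complex projective curve that contains an arc of $C$. It is an analytic continuation of $C$, and it has a point at infinity. Theorem \ref{cont} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{supp}]
Let $p(\theta)$ be the support function. The map
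$$\phi(\theta)=(p\cos\theta-p'\sin\theta,\ p\sin\theta+p'\cos\theta),\qquad\theta\in\cc,$$
is an analytic continuation of $C$. The support function of a noncircular ellipse has branch points, so it suffices to prove that $C$ is an ellipse. Suppose that it is not.

By the proof of Theorem \ref{cont}, $\phi=\gamma\circ u$ with $u$ entire and $u(\theta+2\pi)=u(\theta)+2\pi$. By Liouville's theorem, $H=\infty$. Writing $\gamma=(x,y)$, one has
$$e^{2i\theta}=-\frac{x'(u)+iy'(u)}{x'(u)-iy'(u)}.$$
So the holomorphic self-map $e^{i\theta}\mapsto e^{iu}$ of $\cc^*$ is at most two-to-one. It therefore has no essential singularities and is a monomial, necessarily of degree one. Hence $du/d\theta=(p+p'')^{2/3}$ is constant, and $C$ is a circle. This contradiction proves the corollary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adk} A.~Avila, J.~De Simoi, V.~Kaloshin, \emph{An integrable deformation of an ellipse of small eccentricity is an ellipse}, Ann. of Math. 184 (2016).
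\bibitem{bialy} M.~Bialy, \emph{Integrable outer billiards and rigidity}, J. Mod. Dyn. 20 (2024); arXiv:2306.12494.
\bibitem{bm} M.~Bialy, A.~E.~Mironov, \emph{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017).
\bibitem{gl} A.~Glutsyuk, \emph{On rationally integrable planar dual and projective billiards}, arXiv:2112.07056.
\bibitem{gs} A.~Glutsyuk, E.~Shustin, \emph{On polynomially integrable planar outer billiards and curves with symmetry property}, Math. Ann. 372 (2018); arXiv:1607.07593.
\bibitem{herman} M.~Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, vol.~1, Ast\'erisque 103--104 (1983).
\bibitem{ks} V.~Kaloshin, A.~Sorrentino, \emph{On the local Birkhoff conjecture for convex billiards}, Ann. of Math. 188 (2018).
\bibitem{laz} V.~F.~Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973).
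\bibitem{levi} E.~E.~Levi, \emph{Studii sui punti singolari essenziali delle funzioni analitiche di due o pi\`u variabili complesse}, Ann. Mat. Pura Appl. 17 (1910).
\bibitem{oai1} OpenAI, \emph{Continuous phase foliations create analytic caustic collars}, preprint, September 2026, github.com/openai/math.
\bibitem{oai2} OpenAI, \emph{Rigidity of smooth billiards with a continuous caustic collar}, preprint, September 2026, github.com/openai/math.
\bibitem{ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{russ} H.~R\"ussmann, \emph{\"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Math. Ann. 169 (1967).
\bibitem{tab} S.~Tabachnikov, \emph{On algebraically integrable outer billiards}, Pacific J. Math. 235 (2008); arXiv:0708.0255.
\end{thebibliography}

\end{document}
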